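# P-time approximation of termination probabilities for elliptic probabilistic two-counter automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Termination probabilities of probabilistic one-counter automata can be approximated in polynomial time, as shown by Stewart, Etessami and Yannakakis. With two counters they cannot be approximated by any algorithm, because the model contains Minsky machines. We show that randomness which allows every local move removes this obstacle.

Call an automaton *κ-elliptic* if, in some fixed number m ≤ κ of steps, it can make any unit change to one counter, or none, and enter any control state, with probability at least 1/κ. For every κ-elliptic two-counter automaton M we approximate the termination probabilities within ε in time polynomial in |M|, κ and log(1/ε), in the Turing model. No stability assumption is made. The chain may be transient, null recurrent, or critical in both counters. In the last case, truncating the state space can require a box whose side is doubly exponential in the number of bits of precision. The dependence on κ cannot be made logarithmic unless P = PSPACE.

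## 1 Introduction

Probabilistic counter automata are finite Markov chains equipped with nonnegative counters that can be incremented, decremented and tested for zero. With one counter they are the discrete-time quasi-birth-death processes (QBDs) of queueing theory. With two counters they are the two-dimensional QBDs, or Markov-modulated reflecting random walks in the quarter plane, which model two interacting queues.

The basic quantities of these models are their *termination probabilities*: the probabilities that all counters become zero, in a given control state. For one counter they form the least fixed point of a finite monotone polynomial system. For two counters the analogous system has infinitely many variables.

**Previous Work.** Etessami, Wojtczak and Yannakakis [EWY10] approximated one-counter termination probabilities with polynomially many arithmetic operations. Stewart, Etessami and Yannakakis [SEY13] obtained polynomial time in the Turing model by analyzing Newton's method with rounding.

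Brázdil, Kiefer, Kučera, Novotný and Katoen [BKKNK14] studied several counters. They observed that the probability of reaching zero in two counters simultaneously cannot be approximated. They then treated the problem of reaching zero in *some* counter, which they approximate in exponential time for fixed dimension.

Walks in the quarter plane have a large analytic literature. For a single control state, recurrence was classified in [FMM95, AFM95], and stationary laws were expressed through boundary value problems [FIM99]. Ozawa [Oza19] gave stability conditions for two-dimensional QBDs outside the critical cases. Bini, Massei, Meini and Robol [BMMR20] developed numerical methods based on semi-infinite quasi-Toeplitz matrices. We know of no polynomial bound for the termination problem in this literature.

The direct method is to solve a linear system on a finite box, and it can be extremely slow. A planar simple random walk reaches distance R before returning to the origin with probability of order 1/log R. A box giving error ε therefore has side exp(Ω(1/ε)).

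**Our Results.** We prove the following theorem. The definitions are in Section 2.

**Theorem 1.** *Given κ, a κ-elliptic probabilistic two-counter automaton M, a start configuration with counter values in {0,1}, and ε > 0, the termination probabilities can be approximated within ε in time polynomial in |M|, κ and log(1/ε), in the Turing model.*

For example, take any two-counter machine and replace each step, with probability p, by a uniformly random one. Its termination probabilities then become computable in time polynomial in its size, 1/p and log(1/ε). Unlike the one-counter theorem, Theorem 1 needs a hypothesis on the automaton, and Proposition 2 shows why.

The proof has three parts.

1. If the counters move diffusively, the expected numbers of visits to the configurations of an exponentially large box are almost piecewise polynomial, with polynomially many pieces. One least-squares problem finds them (Section 3).
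2. If the mean move is nonzero, almost all terminating runs stay in an exponentially large box on which the motion is diffusive, although other runs need not (Section 4).
3. If the mean move is zero, no such box need exist. We show that far from the origin the termination probability follows a power law, up to exponentially small error. Values at three far configurations then determine the contribution of all larger scales (Section 5).

Several ingredients are borrowed:

- Geometrically graded piecewise polynomials come from *hp* finite elements [GB86], and Dai and Harrison [DH92] used polynomial least squares for reflected Brownian motion.
- The smoothing lemma is the classical extraction of a Bernoulli part [Min73].
- Corrected martingales for counter automata appear in [BKK11, BKKNK14].
- The harmonic functions of Section 5 are those of Varadhan and Williams [VW85], used for random walks in [AFM95]. The crossing argument there is of Beurling type [Kes87].

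The proofs of the background lemmas are in the appendix.

## 2 Definitions and Background

A **probabilistic two-counter automaton** M has a finite set Φ of control states. A configuration is z = (x,y,φ) with x,y ∈ ℕ and φ ∈ Φ, and ‖z‖ = max(x,y). For each control state and each outcome of the two zero tests, M gives a rational distribution over pairs consisting of a move in {−1,0,1}² and a next control state. A zero counter is never decremented.

Let P be the transition matrix and Z_t = (x_t,y_t,φ_t) the run. Let τ be the first time with x_t = y_t = 0. Fix a target φ* ∈ Φ and put

u(z) = Pr_z(τ < ∞ and φ_τ = φ*).

We want u(s), where the start s has counters in {0,1}, not both zero.

**Definition.** M is **κ-elliptic** if there is m ≤ κ such that

P^m((x,y,φ), (x+a, y+b, φ′)) ≥ η := 1/κ

for all x, y, φ, φ′ and all (a,b) ∈ {(0,0), (±1,0), (0,±1)} that keep the counters nonnegative.

It suffices to check x,y ≤ m+1, so the condition is decidable in time polynomial in |M| and κ. It implies that the chain is irreducible and that |Φ| ≤ κ.

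While both counters are positive, the control state is a finite Markov chain whose m-step probabilities are all at least η. The **trend** μ = (μ₁,μ₂) is the expected move under its stationary distribution. It is rational and computable in polynomial time. Put β = max(|μ₁|,|μ₂|) and μ_i⁻ = max(0,−μ_i).

Every "poly" below denotes a fixed polynomial, independent of M, and logarithms are in base 2. The *drift* of a function f is Pf − f. To *free* the counter x is to let it range over ℤ and always treat it as positive. Every statement about x has a symmetric version for y. For a time interval [t,t′] we write Δ = t′−t, Δx = x_{t′}−x_t, and so on. We often use

K√Δ − bΔ ≤ K²/(4b) and min(a, bΔ) ≤ √(abΔ), for a,b > 0. (1)

**How good is the dependence on κ?**

**Proposition 2.** *If κ is given in binary, approximating u(s) within 1/4 is PSPACE-hard.*

We now state four background lemmas. Kernels act on measures, with the ℓ¹ norm.

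**Lemma 3 (smoothing).** *Let Q be a substochastic kernel on ℤ × (a countable set) that commutes with the unit shift S of ℤ. If Q ≥ (η/2)(I+S) entrywise, then ‖Qⁿ(I−S)‖ ≤ 2/√(η(n+1)).*

**Lemma 4 (correctors).** *Free x. There are ℝ²-valued functions g(φ) and ψ(y,φ), and a vector v = (v₁,v₂), all bounded by poly(κ), with the following properties.*

- *(x,y)+g has drift μ when y > 0.*
- *Z̃ := (x,y)+g+ψ has drift μ + v·1_{y=0}.*
- *If μ₂ ≤ 0, then v₂ ≥ η/m.*

*There is also a function F(y,φ), with |F − my| ≤ poly(κ), whose drift is at least η·1_{y=0} − mμ₂⁻.*

Put r₁ = v₁/v₂ if μ₂ < 0, and r₁ = 0 otherwise. Let δ₁ = μ₁ − r₁μ₂. This is the long-run speed of the freed counter x. Define r₂ and δ₂ symmetrically. The algorithm never computes these numbers.

**Lemma 5 (regular runs).** *For T ≥ 2 there is K = K_T = poly(κ, log T) such that, from any start, the following hold with probability at least 1−T⁻⁷ for all intervals [t,t′] ⊆ [0,T], together with their symmetric versions.*

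*(a) If x > 0 on [t,t′), then |Δx − μ₁Δ| and |Δy − μ₂Δ| are at most K(√Δ + μ₂⁻Δ), and |Δx − r₁Δy − δ₁Δ| ≤ K√Δ.*

*(b) If x,y > 0 on [t,t′), then |Δx − μ₁Δ| and |Δy − μ₂Δ| are at most K√Δ.*

*(c) In all cases |Δx| ≤ 2K(√Δ + βΔ).*

*Such a run is called **T-regular**. In addition:*

*(d) For each fixed Δ, with probability at least 0.9 the counters stay within poly(κ)(√Δ + βΔ) of their initial values for Δ steps. If μ = 0, the expected number of visits to y = 0 in these steps, before x first vanishes, is at most poly(κ)√Δ.*

**Lemma 6 (descent).** *Let ℓ = ‖z‖. There is A = poly(κ, βℓ) such that, if ℓ ≥ κA, then with probability at least e^{−κA} the sum x+y shrinks by a factor 11/12 within ℓ² steps, without first doubling.*

*Consequently, let H ≥ 2 and A′ = poly(κ, βH). From any configuration with x+y ≤ H, the run terminates within A′H² steps, keeping x+y ≤ 2H+A′, with probability at least H^{−A′}.*

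## 3 Computing on Exponentially Large Boxes

Given a box R = [0,R₁]×[0,R₂], we kill the run with probability 1/(2κ) after each step that ends outside R. Let ζ be the minimum of τ and the killing time. We use three quantities:

- q_R(z), the probability of terminating alive in φ*;
- p_R(z), the probability of being killed before τ;
- q_{R,T}(z), the version of q_R(z) in which each run has weight λ^{τ−1}, where λ = 1 − T^{−1/2}.

Call the killed run **Λ-diffusive up to T** if |Δx|, |Δy| ≤ Λ√Δ on all subintervals of [0, min(T,ζ)].

**Theorem 7.** *Let T be a power of 4 exceeding a suitable fixed polynomial in κ. Let ‖z‖, R₁, R₂ ≤ T and Λ ≥ 1. There is an algorithm running in time poly(|M|, κ, Λ, log T) that either reports failure or returns q_{R,T}(z) within 1/T. It does not fail if the killed run from z is Λ-diffusive up to T with probability at least 1−T⁻⁶.*

*Proof.* Let Q be the kernel of the run with killed and terminated mass removed. Put ν = Σ_t λ^t 1_z Q^t. Then

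ν(I−λQ) = 1_z, ‖ν‖₁ ≤ √T, q_{R,T}(z) = Σ_{z′} ν(z′) P(z′,(0,0,φ*)).

**The mesh.** Put D = 6 log T and B = 8DΛκ. The breakpoints for x are 0, R₁ and the initial value x₀. Partition the integers in [0,2T] into intervals, each of which is a single point or has at most ℓ/(2B) points, where ℓ is its distance from the breakpoints. Geometric grading achieves this with O(B log T) intervals. Do the same for y.

Let V be the space of functions supported on Ω = [0,2T]²×Φ that are polynomials of degree less than D in each counter, on each cell and for each control state. Its dimension is poly(κ, Λ, log T).

**V approximates ν.** Assume the diffusivity hypothesis. Fix a mesh interval I₀ for x that is not a single point, at distance ℓ from the breakpoints. Put n = ⌊ℓ²/(16Λ²m)⌋. A diffusive run moves by at most ℓ/4 in nm steps.

Let Q′ be obtained from Q by freeing x and treating it as lying on the same side of R₁ as I₀. Let I₁ be the ℓ/4-neighbourhood of I₀, and put

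ν′ = λ^{nm} (ν·1_{x∈I₁}) Q′^{nm}.

We compare ν and ν′ on {x ∈ I₀}, separately for each final time t ≤ T.

- If t < nm, a diffusive run has not reached I₀.
- If t ≥ nm, both measures contain, with equal weight, the paths that have x ∈ I₁ at time t−nm and then move by at most ℓ/4 in x. These paths avoid the breakpoints during their last nm steps.
- In either measure, the remaining paths have probability at most that of a non-diffusive run. For ν′ this holds because Q and Q′ agree until the displacement first exceeds ℓ/4.

Thus ν and ν′ differ on {x ∈ I₀} by at most 2√T(T⁻⁶ + λ^T) in ℓ¹.

A run survives m steps with probability at least 1/2, so ellipticity gives Q′^m ≥ (η/2)(I+S). Apply Lemma 3 to D groups of ⌊n/D⌋ factors Q′^m. This gives

‖ν′(I−S)^D‖₁ ≤ √T · (4D/(η(n+1)))^{D/2} ≤ √T · (B/ℓ)^D.

For each fixed (y,φ), interpolate ν′ at D consecutive values of x, starting at the left end of I₀. By the remainder in Newton's interpolation formula, the total ℓ¹ error on I₀ is at most

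|I₀|^D ‖ν′(I−S)^D‖₁ ≤ 2^{−D}√T.

So on {x ∈ I₀}, the measure ν is within 5T^{−11/2} in ℓ¹ of a function that is polynomial in x.

Now sum over the at most 2T+1 intervals. The orthogonal projection of ν·1_Ω onto the functions piecewise polynomial in x has ℓ² error O(T^{−9/2}), and the same holds for y. The two projections commute, and their product is the projection onto V. Also |Ω| = O(κT²), and the mass of ν outside Ω is at most √T·λ^T. Hence some f₀ ∈ V satisfies ‖f₀−ν‖₁ = O(√κ·T^{−7/2}).

**The algorithm.** Find f ∈ V minimizing the ℓ² norm of the residual e = f(I−λQ) − 1_z. Report failure if ‖e‖₂ > T⁻³. Otherwise evaluate the formula for q_{R,T}(z) with f in place of ν.

Under the diffusivity hypothesis, the residual of f₀ has norm at most 2‖f₀−ν‖₁ ≤ T⁻³, so the algorithm does not fail. With or without the hypothesis, e is supported on O(κT²) configurations. So on success

‖f−ν‖₁ ≤ √T‖e‖₁ = O(√κ·T^{−3/2}) ≤ 1/T.

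Finally, refine the mesh by making every point within distance 2 of the end of an interval a singleton. On each refined cell, e is a polynomial whose coefficients are affine in those of f. The entries of the normal equations are therefore sums of polynomials over integer boxes. Faulhaber's formula evaluates them exactly, with polynomially many bits, and Gaussian elimination solves the equations in polynomial time. ∎

## 4 Automata with Nonzero Trend

In this section μ ≠ 0. Let N₀ ≥ 2κ be an integer with |μ_i| ≥ 1/N₀ for each nonzero μ_i, and with log N₀ ≤ poly(|M|, log κ). The run may escape at linear speed, so it need not be diffusive. We first show that the runs that matter are.

**Lemma 8.** *Let T be a power of 4. There are Λ = poly(κ, log T) and a box R, whose sides are powers of two and at most T, such that:*

*(i) the killed run from s is Λ-diffusive up to T with probability at least 1−T⁻⁶;*

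*(ii) a T-regular run from s with τ ≤ T does not leave R before τ.*

*Proof.* Enlarge K = K_T so that K ≥ κ and K ≥ |r_i|. Enlarge it also so that the probability of surviving K consecutive steps outside the box, before time T, is at most T⁻⁷. We consider T-regular runs, and for (i) only those that do not survive this long outside. Put ρ = 2K³/β. By symmetry, assume |μ₂| = β.

*Step 1: one counter stays small.* There are four cases. In the first three we apply (1), starting from the last time the relevant counter was at most 1.

- Suppose μ₁ < −β/(2K) and μ₂ > 0. Lemma 5(a) gives Δx ≤ K√Δ − βΔ/(2K) while x > 0. Hence x ≤ ρ always.
- Suppose μ₁ < −β/(2K) and μ₂ < 0. By Lemma 5(b), neither counter rises by more than K³/(2β) while both are positive. Hence min(x,y) ≤ ρ always.
- Suppose μ₁ ≥ −β/(2K) and μ₂ < 0. While y > 0, the symmetric form of Lemma 5(a) gives |Δy − μ₂Δ| ≤ K√Δ + βΔ/2. Hence y ≤ ρ always.
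- Suppose μ₁ ≥ −β/(2K) and μ₂ > 0. The same inequality shows that once y > ρ, it does not return to zero by time T. In this case we require R₂ to be at most the least power of two that is ≥ ρ.

In all cases min(x,y) ≤ 3ρ holds throughout the killed run. It also holds on [0,τ] for the runs in (ii).

*Step 2: the large counter.* By Lemma 5(c) and (1), the truncated counters min(x,3ρ) and min(y,3ρ) have increments at most K₁√Δ, where K₁ = poly(K). On an interval where x > 3ρ we have y ≤ 3ρ. Lemma 5(a) then gives

|Δx − δ₁Δ| ≤ K₂√Δ, where K₂ = K + KK₁. (2)

Since |δ₁| ≤ (1+K)β, there is K₃ = poly(K) with K₃/|δ₁| ≥ 3ρ + 1 + K₂²/|δ₁|. Let R₁ be the least power of two that is ≥ K₃/|δ₁|. If that exceeds T, or if δ₁ = 0, let R₁ = T. Define R₂ symmetrically, subject to the requirement in Step 1.

The killed run has x ≤ 3K₃/|δ₁| when δ₁ ≠ 0. By (2) and (1), on intervals where x > 3ρ,

|Δx| ≤ (K₂ + √(3K₃))·√Δ.

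Cutting a general interval at the first and last times with x ≤ 3ρ gives a similar bound for the excess max(0, x−3ρ). Adding the truncated counter proves (i).

For (ii), consider a maximal interval with x > 3ρ. At both of its ends x ≤ 3ρ+1. By (2) and (1), x cannot rise by more than K₂²/|δ₁| if δ₁ < 0, and it cannot fall by more than this if δ₁ > 0. Either way x ≤ K₃/|δ₁|. Also x ≤ T, because the run terminates by time T. Hence x ≤ R₁, and likewise y ≤ R₂. ∎

Next we bound the time horizon. A **leg** is the wait until a specified counter is zero.

**Lemma 9.** *There is an absolute constant C with the following property. If σ is the length of a leg started at norm at most H, where H ≥ 1, and U ≥ (N₀H)^C, then Pr(U < σ < ∞) ≤ U^{−1/40}.*

*Proof.* Let the counter be x. If μ₂ < 0, Lemma 5(b) keeps y ≤ H + 1 + K²N₀ during the leg. So for any sign of μ₂, a regular run satisfies, for t ≤ σ within its horizon,

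|x_t − δ₁t| ≤ K√t + poly(K)(H+N₀). (3)

*Case |δ₁| ≥ U^{−1/3}.* With probability at least 1−U⁻⁷, the run is 2^jU-regular for every j ≥ 1. For t > U, use the least such horizon that is at least t. The right side of (3) is then less than t^{2/3} ≤ |δ₁|t, so σ ≠ t.

*Case |δ₁| < U^{−1/3}.* Here μ₂ ≠ 0, since otherwise δ₁ = μ₁ ≠ 0. Let t₀ be the largest multiple of m that is at most U^{1/4}. Let W, with W₀ = 0, be the martingale part of Z̃₁ − r₁Z̃₂.

If μ₂ < 0, we have already bounded y. If μ₂ > 0, Lemma 5(a) shows that all visits to y = 0 occur by time K²N₀². In both cases, for C large, a U-regular run satisfies

|x_t − W_t| ≤ U^{1/32} for t ≤ min(σ, t₀).

Thus σ > t₀ forces one of two events.

- W reaches U^{1/16} before falling below −U^{1/32}. By optional stopping, this has probability O(U^{−1/32}).
- The freed counter lies in [1, 2U^{1/16}] at time t₀. By Lemma 3 it takes any given value with probability O(κU^{−1/8}). So this event has probability O(κU^{−1/16}).

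These bounds and the probability of irregularity sum to at most U^{−1/40}. ∎

**Lemma 10.** *There is an absolute constant c > 0 such that Pr_s(U < τ < ∞) ≤ U^{−c} whenever log U ≥ poly(|M|, κ).*

*Proof.* A **tour** consists of three successive legs: until x = 0, then until y = 0, then until x = 0. Put ρ_T = K_T²/β + 3.

*A T-regular run that completes a tour by time T has norm at most ρ_T at some time during the tour.* Suppose not. While passing from x = 0 to y = 0, the run crosses the diagonal with both counters above ρ_T − 1. So x rises, and y falls, by more than K_T²/β while both are positive. By Lemma 5(b) and (1), this excludes μ₁ = −β and μ₂ = β. The passage back excludes μ₂ = −β and μ₁ = β. One of these four equalities must hold, which is a contradiction.

Put H = ρ_U. Three applications of Lemma 9 give U₀ = (N₀H)^{O(1)} such that a tour started at norm at most H either has an infinite leg or ends within U₀ steps, with probability at least 0.9. If it ends and is U₀-regular, it visits norm at most ρ_{U₀}. Lemma 6 applies from there, with βρ_{U₀} ≤ poly(κ, log U₀), and its time bound is at most U₀ if the exponent in U₀ is large enough. So with probability at least

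p = exp(−poly(κ, log U₀)),

the tour has an infinite leg or the run terminates within 2U₀ steps.

A *round* starts at norm at most H, performs a tour, waits 2U₀ more steps, and ends at the next visit to norm at most H. We have shown that a round is completed before τ with conditional probability at most 1−p.

To bound the length of a round, follow its wait by a second tour. On a U-regular run, within the horizon U, the round ends no later than this tour does.

Give the six legs the time allowances U₁ = U^a and U_{k+1} = U_k^{3C}. Here a > 0 is an absolute constant so small that 8U₆ ≤ √U. For U as in the statement, U₁ ≥ max(U₀, (N₀H)^C). By Lemma 9, the probability that the first leg to exceed its allowance is finite is at most 6U^{−a/40}. If no leg exceeds its allowance, the round takes at most √U steps.

Every leg begun before a finite τ is finite. Considering n = ⌈U^{a/80}⌉ rounds, we get

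Pr_s(U < τ < ∞) ≤ U⁻⁷ + 6nU^{−a/40} + (1−p)ⁿ.

Finally, log(1/p) ≤ poly(|M|, κ, log log U). So 1/p ≤ U^{a/160} once log U ≥ poly(|M|, κ), and the lemma follows. ∎

**Proof of Theorem 1 for μ ≠ 0.** Choose T with log T = poly(|M|, κ, log(1/ε)) sufficiently large. Run the algorithm of Theorem 7 on every box whose sides are powers of two and at most T. Output the largest value returned.

Every returned value is at most u(s) + 1/T. On the box of Lemma 8 the algorithm succeeds, and

u(s) − q_{R,T}(s) ≤ Pr_s(T^{1/4} < τ < ∞) + T^{−1/4} + T⁻⁷.

The term T^{−1/4} accounts for discounting runs of length at most T^{1/4}. By Lemma 10, the total error is at most ε. ∎

## 5 Automata with Zero Trend

Now let μ = 0. In this section O*(·) hides a factor 2^{poly(κ)}.

By Lemma 5(c), the run from any start is 2K_T-diffusive up to T with probability at least 1−T⁻⁷. For a square box of side R ≥ 2, Lemma 6 gives E ζ ≤ R^{poly(κ)} from every start in the box. Discounting changes q_R by at most T^{−1/2}·E ζ. Theorem 7 therefore has the following consequence.

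> For any z in the box, q_R(z) and p_R(z) can be computed within ω in time poly(|M|, κ, log R, log(1/ω)).

Here p_R is one minus the sum of q_R over all targets. It remains to account for the runs that leave the box and come back.

### 5.1 The far field

Let C(φ) be the covariance of one step of the martingale (x,y)+g when both counters are positive, and let Σ be its stationary mean. Ellipticity gives mΣ ⪰ 2ηI, and ‖Σ‖ ≤ poly(κ).

Change coordinates linearly so that Σ is a multiple of the identity, the point (1,0) becomes 1 ∈ ℂ, and the quadrant becomes the wedge

{w = re^{iθ} : 0 ≤ θ ≤ ξ}, where ξ < π.

This map has condition number poly(κ). Lemma 4 attaches a vector v to each axis. Let θ₁ (for y = 0) and θ₂ (for x = 0) be the angles between these vectors and the inward normals, counted as positive toward the vertex. By Lemma 4, both |θ_i| are at most π/2 − 1/poly(κ). Also ξ ≥ 1/poly(κ). Put

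α = (θ₁+θ₂)/ξ, ϑ = 2^α.

The function r^a cos(aθ−θ₁) is harmonic. For every a, its derivative along v vanishes on the axis y = 0. For a = α, the corresponding derivative also vanishes on the axis x = 0. Both facts follow by differentiating in polar coordinates.

Define the gauge

N(w) = r · exp(−∫₀^θ tan(αt−θ₁) dt).

Then N^α = r^α cos(αθ−θ₁)/cos θ₁. Moreover, N/r, r/N and the Lipschitz constant of N are all O*(1).

Let G(t) = (t^α−1)/α, with G(t) = ln t when α = 0. For each j, the function G(N/2^j) is harmonic and satisfies both boundary conditions. Where r/2^j and 2^j/r are O*(1), its k-th derivatives are O*(2^{−jk}) for k = 1,2,3, uniformly as α → 0.

The next lemma transfers such functions to the automaton. It is proved in the appendix.

**Lemma 11.** *Consider an annulus r₀/b ≤ r ≤ br₀, with b = O\*(1) and r₀ ≥ 2^{poly(κ)} sufficiently large. Let f be harmonic within distance poly(κ) of its intersection with the wedge, with k-th derivatives O\*(r₀^{−k}) for k = 1,2,3. Let σ be a stopping time no later than the exit from the annulus. Suppose f satisfies the boundary condition on each axis that the run can visit before σ. Then*

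*|E f(Z_σ) − f(Z₀)| = O\*(r₀^{−1/2}).*

Let **level** L_j be the set of configurations with |N − 2^j| ≤ b₀, where b₀ = O*(1) bounds the change of N in one step. A run cannot skip a level. The configuration z_j = (2^j, 0, φ*) belongs to L_j.

**Lemma 12.** *There is j₀ = poly(κ) such that the following holds for j₀ ≤ a < j < c. From any configuration in L_j, the probabilities of reaching L_c before L_a, and L_a before L_c, are respectively*

Σ_{a≤i<j} ϑ^i / Σ_{a≤i<c} ϑ^i and Σ_{j≤i<c} ϑ^i / Σ_{a≤i<c} ϑ^i,

*each up to a factor 1 ± O(2^{−a/3}).*

*Proof.* Apply Lemma 11 to G(N/2^i), starting in L_i and stopping in L_{i−1} or L_{i+1}. We have −G(1/2) = G(2)/ϑ, and both of these numbers are at least 2^{−poly(κ)}. So for i ≥ j₀, the odds of going down rather than up are ϑ(1 ± 2^{−i/3}), whatever the past.

Compare the sequence of levels with the two birth-death chains having the extreme odds. Their scale functions give a supermartingale and a submartingale. The gambler's ruin formula then applies, and ∏_{i>a}(1 ± 2^{−i/3}) = 1 ± O(2^{−a/3}). ∎

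Lemma 12 describes only the radial motion. We next show that the run forgets everything else. Let J ≥ poly(κ) be sufficiently large, and put ω = 2^{−J/poly(κ)}, taken to be at least 2^{−J/3}.

**Lemma 13.** *Let D be a finite set of configurations whose exit set is partitioned into ∂₀ and ∂₁. For f: ∂₁ → [0,1], put*

*h(z) = E_z[f(exit point); exit in ∂₁], H(z) = Pr_z(exit in ∂₁).*

*Suppose that Y ⊆ D and ∂₁ lie on opposite sides of a band of J consecutive levels, all with index at least J. Then there is a constant a, between min f and max f, such that |h − aH| = O(ω) on Y.*

*Proof.* Let Γ be any path of positive-probability transitions that crosses the band. We first show:

(∗) A run crosses the band without visiting Γ with probability O(ω).

Choose γ = 1/poly(κ) with |θ₁| + γπ ≤ π/2 − γ. The two functions r^{±γ}cos(±γθ−θ₁) are at least r^{±γ} sin γ, and they satisfy the boundary condition on y = 0. Normalize them at the starting radius and apply Lemma 11. For some d = poly(κ), a leg toward x = 0 ends before r changes by a factor 2^d, with probability at least 4/5. The same holds for a leg toward y = 0.

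Hence there is d′ = poly(κ) such that, from any level L_j inside the band, with probability at least 1/2 the run travels from one axis to the other while staying between levels j−d′ and j+d′.

If these levels are in the band, planarity forces this part of the run to cross Γ. So its counters come within distance 1 of those of a configuration on Γ. By ellipticity, the run then visits that configuration within 2m steps with probability at least η².

A run that crosses the band makes J/poly(κ) successive trials of this kind. Each succeeds with conditional probability at least η²/2. This proves (∗).

If H vanishes on Y, there is nothing more to prove. Otherwise choose z ∈ Y with H(z) > 0, and put a = h(z)/H(z) and W = h − aH. Then W has zero drift on D, vanishes at z and on ∂₀, and satisfies |W| ≤ 1.

There is a path Γ from z to ∂₁ on which W ≥ 0. If not, stop the run from z when W becomes negative or the run leaves D. The stopped value is never positive, and it is negative with positive probability because H(z) > 0. This contradicts W(z) = 0.

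Now start at any z′ ∈ Y, and stop on Γ or on leaving D. By (∗), W(z′) ≥ −O(ω). The same argument applies to −W. ∎

### 5.2 Extrapolation

Take the square box of side R = 2^{7J}. It contains all levels up to 6J, and L_{8J} lies outside it. Put ϑ₀ = min(1,ϑ). We obtain three relations from Lemma 13.

**First relation.** Apply Lemma 13 to the nonterminal configurations of the box, with ∂₁ the exit points outside the box. The functions u − q_R and p_R both have the form h. For p_R the boundary values are at least 1/(2κ). Hence there is a number X ∈ [0,2κ] such that, at s and on all levels up to 5J,

u = q_R + X·p_R + O(κω). (4)

**Second relation.** Apply Lemma 13 to the region between L_J and L_{5J}, once for each of its two boundaries. On levels 2J to 4J, the function p_R is within O(ω) of an affine function of the probability of leaving through L_{5J}. By Lemma 12, there are constants a₀ and a₁ such that

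p_R = a₀ + a₁ Σ_{J≤i<j} ϑ^i + O(ω) on L_j, for 2J ≤ j ≤ 4J. (5)

In particular, the slopes d_j := p_R(z_{j+1}) − p_R(z_j) satisfy d_j = a₁ϑ^j + O(ω) for 2J ≤ j < 4J.

**Third relation.** Apply Lemma 13 to the region between L_J and L_c, with ∂₁ ⊆ L_J and f = u, and let c → ∞. On levels beyond 2J, the function u is within O(ω) of a constant multiple of the probability of ever reaching L_J. From L_j, Lemma 12 shows that this probability is ϑ₀^{j−J} + O(ω). Therefore, for j = 3J,

u(z_{j+1}) = ϑ₀·u(z_j) + O(ω). (6)

Substituting (4) into (6) gives

X·(p_R(z_{j+1}) − ϑ₀ p_R(z_j)) = ϑ₀ q_R(z_j) − q_R(z_{j+1}) + O(κω). (7)

The coefficient of X is at least d_j. So if d_j is not too small, (5) determines ϑ, then (7) determines X, and then (4) determines u(s). The next lemma shows that d_j can be too small only when no extrapolation is needed.

**Lemma 14.** *(i) If |α| ≤ 1/J, then d_{3J} ≥ d\* := 2^{−poly(κ)}/J.*

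*(ii) If |α| > 1/J, then u(s) − q_{R′}(s) ≤ ε for a square box with log R′ = poly(κ, J, log(1/ε)).*

*Proof.* (i) All the numbers ϑ^i with 0 ≤ i ≤ 8J are within a constant factor of 1. Put k = 1 − p_R, the probability of terminating alive.

From L_{2J}, the run reaches L_{j₀} before L_{6J} with probability Ω(1). By Lemma 6, it then terminates inside the box with probability at least 2^{−poly(κ)}. So k(z_{2J}) ≥ 2^{−poly(κ)}.

From z_{4J}, the run reaches L_{8J} before L_{2J} with probability Ω(1). So it is killed before reaching L_{2J} with probability Ω(1/κ). By (5), k is constant on L_{2J} up to O(ω). Hence

k(z_{4J}) ≤ (1 − Ω(1/κ))·k(z_{2J}) + O(ω).

The 2J slopes between these two configurations thus sum to at least 2^{−poly(κ)}. By (5) they are within constant factors of one another, up to O(ω). For J sufficiently large, this proves (i).

(ii) Let R′ = 2^{J′+J}, where J′ > 2J. The error is at most the probability of reaching L_{J′} and terminating later.

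If α < −1/J, the probability of returning from L_{J′} to L_J is O(2^{−(J′−J)/J}), by Lemma 12.

Suppose α > 1/J. By Lemma 6, each visit to L_J is followed by termination before L_{2J} with probability at least 2^{−J·poly(κ)}. So the expected number of passages from L_J to L_{2J} before τ is at most 2^{J·poly(κ)}. By Lemma 12, each passage continues to L_{J′} before returning to L_J with probability O(J·2^{−(J′−2J)/J}).

In both cases a polynomially large J′ suffices. ∎

**Proof of Theorem 1 for μ = 0.** Choose J = poly(κ, log(1/ε)) so large that ω/(d\*)² is smaller than ε by a sufficient factor 2^{poly(κ)}. This is possible because ω decreases exponentially in J, while d\* decreases only like 1/J.

Put j = 3J. Compute q_R and p_R within ω at s, z_j, z_{j+1} and z_{j+2}.

If the computed value of d_j is at least d\*/2, do the following.

1. Estimate ϑ₀ by min(1, d_{j+1}/d_j). By (5), the error is O*(ω/d\*).
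2. Solve (7) for X. The error is O*(ω/(d\*)²).
3. Output q_R(s) + X·p_R(s). By (4), this is within ε of u(s).

Otherwise |α| > 1/J, by Lemma 14(i). In that case compute and output q_{R′}(s), using Lemma 14(ii) with ε/2.

Every box used has side 2^{poly(κ, log(1/ε))}, so the running time is polynomial. The exponent α and the gauge N are used only in the analysis. ∎

## Appendix: Missing Proofs

**Proof of Proposition 2.** Consider a machine using n binary tape cells. Store its tape as the product of those among the first n primes that index a cell containing 1. Keep the state and head position in the finite control.

Multiplication, division and divisibility tests by one of these primes can be done by transferring the number between two counters, using polynomially many control states [Min67]. The counters are never both zero until they are emptied at the end, in an accepting or a rejecting control state. The simulation takes at most t = 2^{poly(n)} steps.

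Now replace each step, with probability 1/(10t), by a uniformly random legal move and a uniformly random control state. The result is κ-elliptic with m = 1 and κ = 90t|Φ|. Its probability of terminating in the accepting state is at least 0.9 or at most 0.1, according to the answer. ∎

**Proof of Lemma 3.** Write Q = η(I+S)/2 + Q₁. Here Q₁ is nonnegative, commutes with S, and has norm at most 1−η. Expand Qⁿ binomially.

The norm of ((I+S)/2)^k(I−S) is twice the largest probability in Binomial(k,1/2), which is at most 2/√(k+1). For k distributed as Binomial(n,η), we have E[1/(k+1)] ≤ 1/(η(n+1)). Jensen's inequality completes the proof. ∎

**Proof of Lemma 4.** Let A be the control chain and a(φ) the expected move when both counters are positive. Put g = Σ_{t≥0}(A^t a − μ). Since A^m contracts oscillations by a factor 1−η, we have ‖g‖ ≤ 2m/η. The drift of (x,y)+g is μ + b(φ)·1_{y=0}, where ‖b‖ ≤ poly(κ).

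Fix a state o of the chain (y,φ) that has y = 0. By ellipticity, the expected number of visits to y = 0 before hitting o is O(m/η), from any start. Let v be the average of b over an excursion from o, weighted by the expected numbers of visits to y = 0. The excursion is allowed to be infinite. Put

ψ(y,φ) = E Σ_{t before hitting o} (b(φ_t) − v)·1_{y_t=0}.

Then ψ is bounded by poly(κ), and its drift is −(b−v)·1_{y=0}. At o this holds by the choice of v. So Z̃ has the stated drift.

Let g* = max_φ g₂(φ) and f = max(y+g₂, g*). At y = 0, f takes its minimum value g*, so its drift is nonnegative. At y > 0, its drift is at least −μ₂⁻ by Jensen's inequality. From y = 0, with probability at least η the chain is at y = 1, in a control state maximizing g₂, after m steps. There f = g*+1. Hence

P^m f − f ≥ η·1_{y=0} − mμ₂⁻.

Take F = Σ_{k<m} P^k f, whose drift is P^m f − f.

Finally, let μ₂ ≤ 0. While y > 0, the process y+g₂ is a supermartingale that is bounded below. By ellipticity it cannot converge, so y = 0 is visited infinitely often. The bounded function F − mZ̃₂ has drift at least (η − mv₂)·1_{y=0}. Therefore η − mv₂ ≤ 0. ∎

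**Proof of Lemma 5.** Take the martingale parts of (x,y)+g, Z̃ and F, counting only steps made with x > 0, together with their symmetric versions. Their increments are at most poly(κ). By Azuma's inequality and a union bound, with probability at least 1−T⁻⁷ all of them change by at most poly(κ)√(Δ log T) on every subinterval of [0,T]. This gives (b).

Let L count the visits to y = 0 during an interval on which x > 0. Between the first and last such visits, F changes by at most poly(κ). Its drift therefore gives

ηL ≤ mμ₂⁻Δ + poly(κ)√(Δ log T).

Substituting this in the decomposition of Z̃ gives the first assertion of (a). It also gives the second when μ₂ ≥ 0. When μ₂ < 0, use instead that Z̃₁ − r₁Z̃₂ has constant drift δ₁.

For (c), cut the interval at the first and last times with x = 0, and apply (a). For (d), repeat the argument using Doob's L² maximal inequality on the single window [0,Δ] in place of Azuma's inequality. ∎

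**Proof of Lemma 6.** Suppose x = ℓ ≥ y, and put n = ⌊ℓ²/A⌋. By Lemma 5(d), for a suitable A ≥ 250 both counters stay within ℓ/100 of their initial values for nm steps, with probability at least 0.9.

Define a second chain from P^m as follows. In configurations with x ≥ m, move probability θη from the transition that changes nothing to the transition that only decreases x by one. Here θ = ℓ/(4nη), which is at most 1.

As long as both chains have x ≥ m, they can be coupled to differ only in x, by the number of successes in independent trials of probability θη. After n trials this number has mean ℓ/4. It lies in [ℓ/5, ℓ/3] with probability at least 1−100/ℓ. So, with probability at least 1/2, the second chain lowers x+y by at least ℓ/6 ≥ (x+y)/12 and never raises it by more than ℓ/50.

The likelihood ratio between the two chains has second moment at most (1+2θ²η)ⁿ ≤ e^{κA/4}. By Cauchy–Schwarz, the same event has probability at least e^{−κA/4}/4 for the original chain. Between observations, the counters move by at most m. This proves the first assertion.

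For the second, repeat this O(log H) times, until the norm is below κA. Then finish with at most 2κA unit decrements, each of probability at least η in m steps. ∎

**Proof of Lemma 11.** Apply the first assertion of Lemma 6 poly(κ) times. From every configuration in the annulus, the run leaves it within O*(r₀²) steps with probability at least 2^{−poly(κ)}. Hence E σ = O*(r₀²).

Cut the run into pieces. A piece ends after Δ = r₀²/2^{poly(κ)} steps, or when the counter that was larger at its start reaches zero, or at σ. By Lemma 5(d), we can choose Δ so that this counter stays positive for Δ steps with conditional probability at least 0.9. The expected number of pieces is then O*(1). It suffices to bound the error on one piece.

Suppose x is the larger counter, so that Lemma 4 applies throughout the piece. As in the construction of g, there is a matrix function g′(φ), bounded by poly(κ), whose drift for y > 0 is Σ − C(φ). Write ":" for the entrywise inner product of matrices, and put

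f̃ = f(Z̃) + ½ ∇²f(Z̃) : g′(φ).

Then f̃ − f = O*(1/r₀). By Taylor's theorem, the drift of f̃ is

∇f(Z̃)·v·1_{y=0} + ½ ∇²f(Z̃) : (E[dZ̃ dZ̃ᵀ] + E[dg′]) + O*(r₀⁻³),

where d denotes a one-step increment and the expectations are conditional on the current configuration.

At y = 0 this is O*(r₀⁻²), because Z̃ is within poly(κ) of the axis, where ∇f·v = 0. At y > 0 the matrix in parentheses is Σ + O*(E‖dψ‖), and ∇²f : Σ = 0 by harmonicity.

By Lemma 5(d), the expected number of visits to y = 0 during the piece is O*(r₀). The function ψ is bounded and has zero drift off that axis. Summing the drift of ‖ψ‖² over the piece therefore gives

E Σ_t ‖dψ‖² = O*(r₀).

By Cauchy–Schwarz, E Σ_t ‖dψ‖ = O*(r₀^{3/2}). The total error on the piece is thus

O*(r₀⁻¹ + r₀·r₀⁻² + r₀^{3/2}·r₀⁻² + r₀²·r₀⁻³) = O*(r₀^{−1/2}). ∎
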